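\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ch}{ch}

\title[Pseudo-free circle actions on homotopy spheres]{The local data of pseudo-free circle actions on homotopy spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 3$, we determine which collections of exceptional orbits and slice representations occur for smooth pseudo-free circle actions on homotopy $(2n+1)$-spheres. The case $n=3$ goes back to Montgomery and Yang. The orders of the isotropy groups must be pairwise coprime, and the Chern number formula of An and Cho imposes one congruence at each orbit. We prove that these conditions are sufficient when $n$ is odd. When $n$ is even they are sufficient for locally linear actions but not for smooth ones, and we compute the complete obstruction in terms of higher-dimensional Dedekind sums. In dimension nine it includes a quadratic residue condition modulo $7$.
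\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $2n+1$. An $S^1$-action on $M$ is \emph{pseudo-free} if it has no fixed point and all but finitely many orbits are free. A non-free, or \emph{exceptional}, orbit is of \emph{type} $(p;q_1,\dots,q_n)$ if it has an invariant neighborhood isomorphic, as an oriented $S^1$-manifold, to $S^1\times\C^n$ with the action
\[
t\cdot(w,z_1,\dots,z_n)=(t^pw,t^{q_1}z_1,\dots,t^{q_n}z_n).
\]
Here $p>1$ and the $q_j$ are units modulo $p$. By \emph{local data} we mean a finite list of types
\[
\LL=\{(p_i;q_{i1},\dots,q_{in})\}_{i=1}^m,\qquad m\ge1 .
\]
An action \emph{realizes} $\LL$ if it has exactly $m$ exceptional orbits and they are of these types. Throughout, we put $P=p_1\cdots p_m$ and $P_i=P/p_i$.

An and Cho \cite{AC} showed that any local data is realized on some manifold. They also proved that the Chern number $c(M)=\int_M\alpha\wedge(d\alpha)^n$ of a normalized connection form $\alpha$ satisfies
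\begin{equation}\label{eq:AC}
c(M)\equiv\sum_{i=1}^m\frac{(q_{i1}\cdots q_{in})^{-1}}{p_i}\pmod{\Z},
\end{equation}
where the inverse is taken modulo $p_i$.

The classical question is which local data occur on a \emph{sphere}. A linear pseudo-free action on $S^{2n+1}$ has at most $n+1$ exceptional orbits. Montgomery and Yang \cite{MY} classified the pseudo-free actions on homotopy $7$-spheres and found that no such bound holds there. Petrie \cite{Pe} used equivariant transversality and surgery to construct examples with many exceptional orbits in higher dimensions. Dimension five is of a different nature; see \cite{FS,Ko}, and \cite{JPP} for the algebraic case.

In this paper we answer the question for homotopy spheres of every dimension $2n+1\ge7$. We begin with two necessary conditions.

\begin{proposition}\label{prop:nec}
Let $n\ge2$, and let $\LL$ be realized by a smooth or locally linear action on a homotopy sphere $\Sigma$. Then $p_1,\dots,p_m$ are pairwise coprime and $c(\Sigma)=\pm1/P$. If $\Sigma$ is oriented so that $c(\Sigma)>0$, then
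\begin{equation}\label{eq:adm}
q_{i1}\cdots q_{in}\equiv P_i\pmod{p_i}\qquad(i=1,\dots,m).
\end{equation}
\end{proposition}

We always orient spheres in this way. We call $\LL$ \emph{admissible} if the $p_i$ are pairwise coprime and \eqref{eq:adm} holds. Our first theorem says that in half of all odd dimensions there is no other restriction.

\begin{theorem}\label{thm:odd}
Let $\LL$ be admissible.
\begin{enumerate}
\item If $n\ge3$ is odd, then $\LL$ is realized by a smooth action on a homotopy $(2n+1)$-sphere.
\item For every $n\ge2$, it is realized by a locally linear action on $S^{2n+1}$.
\end{enumerate}
\end{theorem}

For even $n$ there are further obstructions in the smooth category. Given admissible data, choose pairwise coprime odd positive integers $v_1,\dots,v_n$ with $v_j\equiv q_{ij}\pmod{p_i}$ for all $i$; for instance, suitable distinct primes will do. Put $v=v_1\cdots v_n$ and
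\begin{gather*}
\Phi(x)=\tanh^{m-2}(Px)\,\tanh(vx)\prod_{i=1}^m\coth(P_ix)\prod_{j=1}^n\coth(v_jx),\\
\delta=\sum_{i=1}^m\frac1{p_i}\sum_{\substack{\zeta^{p_i}=1\\ \zeta\ne1}}\ \prod_{j=1}^n\frac{\zeta^{q_{ij}}+1}{\zeta^{q_{ij}}-1},
\qquad\qquad \sigma=\delta+\Res\Phi .
\end{gather*}
Here and below $\Res$ is the residue at $x=0$. The inner sums in $\delta$ are the higher-dimensional Dedekind sums of \cite{Z}. We will see that $\sigma$ is an integer congruent to $1$ modulo $8$.

Let $\nu$ denote the $2$-adic valuation, and set
\[
e=\begin{cases}
\nu(n)+2&\text{if $P$ is odd},\\
\nu(n)+4&\text{if $P\equiv2 \ (\mathrm{mod}\ 4)$, $\ 4\mid n$ and $n\ge8$},\\
\nu(n)+3&\text{otherwise}.
\end{cases}
\]
For a prime $\ell$, let $\Z_\ell$ be the ring of $\ell$-adic integers. Let $r$ be a primitive root modulo $\ell^2$ if $\ell$ is odd, and let $r=3$ if $\ell=2$. Put
\[
H_a(x)=\frac{r\tanh(ax)}{\tanh(rax)}\quad(a\neq0),\qquad H_0=1 .
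\]
Finally, $bP_{2n}$ is the group of homotopy $(2n-1)$-spheres that bound parallelizable manifolds \cite{KM}. Its order is even when $n\ge4$ is even; for example $|bP_8|=28$ and $|bP_{12}|=992$.

\begin{theorem}\label{thm:even}
Let $n\ge4$ be even and let $\LL$ be admissible. Then $\LL$ is realized by a smooth action on a homotopy $(2n+1)$-sphere if and only if the following two conditions hold.
\begin{enumerate}
\item[(A)] $\sigma\equiv1\pmod{2^e}$.
\item[(B)] For each odd prime $\ell$ dividing both $P$ and $|bP_{2n}|$, and also for $\ell=7$ if $n=4$, the equation
\[
\sigma+\Res\Bigg[\Phi\cdot\Bigg(\prod_{\substack{0<b\le n\\ b\equiv P\ (2)}}\Big(\frac{H_{(b+P)/2}}{H_{(b-P)/2}}\Big)^{c_b}-1\Bigg)\Bigg]=1
\]
has a solution with all $c_b\in\Z_\ell$.
\end{enumerate}
\end{theorem}

The equation in (B) is polynomial in the $c_b$. The proof shows that it is enough to solve it modulo the $\ell$-part of $|bP_{2n}|$, so the criterion is a finite computation. When the orders avoid finitely many primes it has a closed form.

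\begin{corollary}\label{cor:generic}
Let $n\ge4$ be even, and let $\LL$ be admissible with $P$ prime to $|bP_{2n}|$. Then $\LL$ is realized smoothly on a homotopy sphere
\begin{enumerate}
\item always, if $n\equiv2\pmod4$;
\item exactly when $P(1-\delta)\equiv1\pmod{2^{\nu(n)+2}}$, if $4\mid n$ and $n\ge8$;
\item exactly when $P(1-\delta)\equiv1\pmod{16}$ and $P(1-\delta)$ is a square, possibly zero, modulo $7$, if $n=4$.
\end{enumerate}
\end{corollary}

One example shows that the obstruction is present for every even $n\ge4$.

\begin{corollary}\label{cor:235}
Let $n\ge3$. The local data
\[
\{(2;1,\dots,1),\ (3;1,\dots,1),\ (5;1,\dots,1)\}
\]
is realized by a locally linear action on $S^{2n+1}$. It is realized by a smooth action on a homotopy sphere if and only if $n$ is odd.
\end{corollary}

\begin{remark}
We do not identify the homotopy sphere that carries the action, and our results say nothing about smooth actions on $S^5$.
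\end{remark}

The strategy of equivariant transversality followed by surgery on the orbit space is Petrie's \cite{Pe}. Two further ingredients lead to an exact answer. First, admissible data determine a single Poincar\'e pair that is the orbit space, up to homotopy, of every realization. Second, all admissible data occur on an explicit perturbed complete intersection, whose equations extend those of Seifert homology spheres \cite{NR}. It then remains to find all the surgery obstructions of the pair. For free actions, where the pair is replaced by $\C P^n$, such obstructions were studied by Brumfiel \cite{Bru} and Kitada \cite{Ki}.

Section~\ref{sec:orbit} proves Proposition~\ref{prop:nec} and constructs the Poincar\'e pair. Section~\ref{sec:model} constructs the complete intersection. The two theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:app} contains the corollaries and examples.

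\section{Orbit spaces}\label{sec:orbit}

Let $n\ge2$ and $B=\C P^\infty$. Suppose that $M$ realizes $\LL$. Let $M_0$ be the complement of open tubes around the exceptional orbits, and let $X=M_0/S^1$. The boundary of $X$ is a union of lens spaces
\[
D=L_1\sqcup\dots\sqcup L_m,\qquad \pi_1(L_i)=\Z/p_i .
\]
The circle bundle $M_0\to X$ is classified by a map $X\to B$. The oriented manifold $D$ and its map to $B$ depend only on $\LL$, and we replace this map by an inclusion. Conversely, take a compact oriented manifold $X$ with boundary $D$ and an extension $X\to B$. Gluing the tubes to the induced circle bundle gives an action that realizes $\LL$. This action is smooth if $X$ is smooth, and locally linear if $X$ is a topological manifold.

Let $E=\mathcal O(1)$ on $B$ and $x=c_1(E)$. We use the same letters for pull-backs. The bundle $E^P$ is trivial on $D$ and $H^1(D)=0$, so $Px$ has a unique lift $y\in H^2(B,D)$. Using a connection that is flat on the tubes, we get
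\begin{equation}\label{eq:c}
c(M)=\frac1P\langle yx^{n-1},[X]\rangle .
\end{equation}
We take this as the definition of $c(M)$ for locally linear actions. The image of $[X]$ in $H_{2n}(B,D)$ is determined by its boundary up to an element of $H_{2n}(B)$. Thus $c(M)$ modulo $\Z$ depends only on $\LL$, and \eqref{eq:AC} holds for locally linear actions too.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Let $T$ be the union of the tubes. Then $H^*_{S^1}(\Sigma,T)=H^*(X,D)$, while $H^j_{S^1}(T)$ is $\bigoplus_i\Z/p_i$ for even $j>0$ and is zero for odd $j$. By the Gysin sequence, $H^{2j}_{S^1}(\Sigma)$ is generated by $x^j$ for all $j$, and it is infinite cyclic for $j\le n$. For large $j$ it equals $\bigoplus_i\Z/p_i$, so the $p_i$ are pairwise coprime. In the exact sequence
\[
0\to H^{2n}(X,D)\to\Z x^n\to\bigoplus_i\Z/p_i,
\]
the image of $x^n$ has order $P$. Hence $yx^{n-1}$, which maps to $Px^n$, generates $H^{2n}(X,D)$. This gives $c(\Sigma)=\pm1/P$. To obtain \eqref{eq:adm}, multiply \eqref{eq:AC} by $P$ and reduce modulo $p_i$.
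\end{proof}

From now on $\LL$ is admissible. Then the right side of \eqref{eq:AC} is $1/P$ modulo $\Z$. Take the class in $H_{2n}(B,D)$ given by any realization of $\LL$, and correct it by an element of $H_{2n}(B)$. We obtain a class $\mu$ with
\[
\partial\mu=[D],\qquad\langle yx^{n-1},\mu\rangle=1,
\]
and these two properties determine $\mu$.

\begin{lemma}\label{lem:Y}
There is a finite $2n$-dimensional Poincar\'e pair $(Y,D)$ with a $(2n-1)$-connected map $Y\to B$ that extends $D\to B$ and sends $[Y]$ to $\mu$. Moreover,
\[
H^1(Y,D)=\Z^{m-1},\qquad H^{2j}(Y,D)=\Z\cdot yx^{j-1}\quad(1\le j\le n),
\]
and the other relative cohomology groups vanish.
\end{lemma}

\begin{proof}
Choose a relative CW model of $(B,D)$ with finite skeleta. Its $(2n-1)$-skeleton is simply connected. By the Hurewicz theorem, every cellular $2n$-chain is represented by a disk with boundary in that skeleton. Choose a cycle representing $\mu$, and a basis of a complement to the group of cycles in the group of $2n$-chains. Let $Y$ be the $(2n-1)$-skeleton with one cell attached for each of these chains.

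Then $H_j(Y,D)\cong H_j(B,D)$ for $j<2n$, and $H_{2n}(Y,D)$ is infinite cyclic with a generator $[Y]$ that maps to $\mu$. In particular $Y\to B$ is $(2n-1)$-connected.

For $0<j<n$ the map $H^{2j}(B)\to H^{2j}(D)=\Z/P$ is onto. Also $H_{2n-1}(B,D)=0$. The stated cohomology groups follow from the exact sequence of $(B,D)$. Next, $H^j(Y)=H^j(B)$ for $j\le2n-2$ and $H^{2n}(Y)=0$, while $H^{2n-1}(Y)$ is the kernel of the sum map $H^{2n-1}(D)=\Z^m\to\Z$. All these groups are free. The last one pairs perfectly with $H^1(Y,D)=\Z^m/\Z$, and
\[
\langle yx^{j-1}\cdot x^{n-j},[Y]\rangle=1 .
\]
Thus $(Y,D)$ satisfies Poincar\'e duality.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $M$ be connected and realize $\LL$ with $c(M)=1/P$. Then $X\to B$ lifts, up to homotopy relative to $D$, to a map $X\to Y$ of degree one. This map is a homotopy equivalence if and only if $M$ is a homotopy sphere.
\end{lemma}

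\begin{proof}
By \eqref{eq:c}, the class $[X]$ maps to $\mu$. The only obstruction to lifting lies in
\[
H^{2n}(X,D;\pi_{2n}(B,Y))\cong H_{2n}(B,Y),
\]
and it is the image of $[X]$. It vanishes because $\mu$ comes from $Y$. The lift has degree one since it preserves $yx^{n-1}$.

The space $M_0$ is the homotopy fiber of $X\to B$, and $M$ is obtained from $M_0$ by attaching cells of dimension at least $2n$. Since $2n-2\ge n$, the manifold $M$ is a homotopy sphere if and only if it is $(2n-2)$-connected, that is, if and only if $X\to B$ is $(2n-1)$-connected. This holds if $X\to Y$ is a homotopy equivalence. Conversely, if it holds, then $X\to Y$ is a map of simply connected spaces inducing isomorphisms on $H_j$ for $j\le n$. Duality for maps of degree one gives isomorphisms in all degrees.
\end{proof}

So $\LL$ is realized on a homotopy sphere exactly when $Y$ is homotopy equivalent, relative to $D$, to a manifold with boundary $D$.

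\section{A model with prescribed local data}\label{sec:model}

We write $t^a$ for the complex representation of $S^1$ of dimension one and weight $a$. Let $v_1,\dots,v_n$ and $v$ be as in the introduction. They are prime to $P$, and \eqref{eq:adm} says that $v\equiv P_i\pmod{p_i}$. Consider the virtual bundle
\[
\xi=\sum_{i=1}^mE^{P_i}+\sum_{j=1}^nE^{v_j}-(m-2)E^P-E^v
\]
over $B$. Writing $\xi=\sum_an_aE^a$, we have
\begin{equation}\label{eq:na}
\sum_an_a=n+1,\qquad\prod_aa^{n_a}=P,\qquad\Phi(x)=\prod_a\coth(ax)^{n_a}.
\end{equation}

\begin{proposition}\label{prop:model}
There is a closed connected smooth $S^1$-manifold $M$ realizing $\LL$ such that $c(M)=1/P$ and $TX$ is stably isomorphic to $\xi$. If $n$ is even, then $\sign X=\sigma$.
\end{proposition}

\begin{proof}
If $m=1$, add a second index with $p_2=1$. This does not change $\xi$, so we may assume $m\ge2$. Put
\[
V=\bigoplus_it^{P_i}\oplus\bigoplus_jt^{v_j},\qquad W=(t^P)^{\oplus(m-2)}\oplus t^v,
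\]
with coordinates $(z,w)$ on $V$. Choose a complex $(m-2)\times m$ matrix $(a_{si})$ whose maximal minors are all nonzero, and define
\[
f(z)=\Big(\sum_ia_{si}z_i^{p_i}\Big)_{s=1}^{m-2},\qquad g(w)=\sum_jw_j^{v/v_j}.
\]
Then $(f,g)\colon S(V)\to W$ is equivariant. At a zero $z\ne0$ of $f$, at most one coordinate $z_i$ vanishes and $df$ is onto.

A point of $S(V)$ with nontrivial isotropy either has $w=0$, or has $z=0$ and exactly one $w_j\neq0$. The function $g$ does not vanish at points of the second kind. A point with $w=0$ and all $z_i\ne0$ has trivial isotropy. So the zeros of $(f,g)$ with nontrivial isotropy lie in the sets
\[
C_i=\{w=0,\ z_i=0,\ f(z)=0\}\subset S(V).
\]
The isotropy group on $C_i$ has order $\gcd_{h\ne i}P_h=p_i$. On $C_i$ the vector $(z_h^{p_h})_{h\ne i}$ is determined up to a scalar of modulus one. The $P_i$ points with a given value of this vector are permuted transitively by the $P$-th roots of unity. Hence $C_i$ is a single orbit. Its slice in $\{f=0\}$ is $t^{P_i}\oplus\bigoplus_jt^{v_j}$, with coordinates $z_i$ and $w$.

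Since $p_i$ divides $v-P_i$, there is a smooth equivariant function $\phi_i\colon S(V)\to t^{v-P_i}$ that is nonzero on $C_i$ and supported in a small neighborhood of it. Set
\[
F=\Big(f,\ g+\sum_i\phi_iz_i\Big).
\]
The action is still free on $F^{-1}(0)\setminus\bigcup_iC_i$. On the slice at $C_i$, the derivative of the last component of $F$ is a nonzero complex linear $\Z/p_i$-map to $t^v\cong t^{P_i}$. Its kernel is therefore isomorphic to $\bigoplus_jt^{v_j}\cong\bigoplus_jt^{q_{ij}}$. Thus $F$ is transverse to zero near $C_i$, and $C_i$ has the required type in $F^{-1}(0)$. Here $F^{-1}(0)$ is oriented by the complex structures of $V$ and $W$.

The remaining zeros lie in a compact subset of the free part of $S(V)$. There $F$ is a section of a vector bundle over the quotient manifold, so we can make it transverse by a perturbation with compact support in the free part. The zero set $M$ then realizes $\LL$.

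The tangent bundle of the orbifold $M/S^1$ is stably $\xi$. The fundamental class of $M/S^1$ is dual in $S(V)/S^1$ to the Euler class $P^{m-2}v\,x^{m-1}$. The Chern number of $S(V)$ is the reciprocal of the product of its weights \cite[Section 3]{AC}, and that product is $P^{m-1}v$. Therefore $c(M)=1/P$.

For even $n$, the orbifold signature theorem \cite{Ka} says that $\sign X$ is the sum of $\delta$ and the integral of the $L$-class over $M/S^1$. This integral is $1/P$ times the coefficient of $x^n$ in $\prod_a(ax\coth ax)^{n_a}$. By \eqref{eq:na} it equals $\Res\Phi$.

Finally, if $X$ is disconnected, replace it by the connected sum of its components. This preserves all the stated properties.
\end{proof}

The bundle $\xi$ is defined over $Y$. So Lemma~\ref{lem:lift} gives a normal map of degree one
\begin{equation}\label{eq:normal}
X\longrightarrow Y
\end{equation}
that is the identity on $D$.

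We use simply connected surgery in the following form \cite{Br1,Wa}. With \eqref{eq:normal} as base point, the normal bordism classes of normal maps to $Y$ relative to $D$ correspond to the elements $\gamma\in[Y/D,G/O]$. The class $\gamma$ is represented by a composite $X_\gamma\to X\to Y$, where $X_\gamma\to X$ has the pull-back of $\gamma$ as its normal invariant. For $n\ge3$, this class contains a homotopy equivalence if and only if its surgery obstruction vanishes. For odd $n$ the obstruction is the Kervaire invariant. For even $n$ it is $(\sign X_\gamma-1)/8$, because the intersection form of $Y$ is $\langle P\rangle$. In particular,
\begin{equation}\label{eq:8}
\sigma\equiv1\pmod 8.
\end{equation}

\section{Proofs of Theorem \ref{thm:odd} and Theorem \ref{thm:even}}\label{sec:proofs}

\subsection{The Kervaire invariant}
Sullivan's formula \cite{RS,BMM} provides a primitive class $\kappa=\kappa_2+\kappa_6+\cdots$ in the mod $2$ cohomology of $G/O$ with the following property. If $N$ is a compact manifold of dimension $2$ modulo $4$ with total Wu class $V_N$, then the Kervaire invariant of $\gamma\in[N/\partial N,G/O]$ is $\langle V_N^2\,\gamma^*\kappa,[N]\rangle$. The formula also holds for classes localized at $2$, which give normal maps of odd degree \cite{BMM,Mo}.

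The next lemma is a case of the known computation of Kervaire invariants of hypersurfaces \cite{Mo,Wo,Br2}. We include the short argument.

\begin{lemma}\label{lem:cubic}
For odd $n$ there is a class $\gamma_0\in[\C P^n,G/O]$ whose Kervaire invariant is nonzero both on $\C P^n$ and on $\C P^1$.
\end{lemma}

\begin{proof}
The fiberwise cube $\mathcal O(1)\to\mathcal O(3)$ defines an element of $[\C P^n,G/O]\otimes\Z_{(2)}$. Over $\C P^j$, with $j$ odd, its normal map is the projection $Q\to\C P^j$ of a smooth cubic hypersurface $w^3=f(z)$. The kernel $H_j(Q;\Z/2)$ has dimension $2d$, where $d=(2^{j+1}-1)/3$ is odd.

The covering transformation changes the bundle data by a scalar automorphism of $\mathcal O(1)$, which is homotopic to the identity. So it preserves the quadratic form. It fixes no nonzero vector, because $H_j(\C P^j;\Z/2)=0$. Hence the number of zeros of the form is $1$ modulo $3$. For a form of Arf invariant $a$ this number is $2^{2d-1}+(-1)^a2^{d-1}$, which forces $a=1$.

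An odd multiple of our element is integral, and it has the same Kervaire invariants because $\kappa$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
(1) The class $y$ defines a map $Y/D\to\C P^n$. Let $\gamma$ be the pull-back of $\gamma_0$. Then
\[
\gamma^*\kappa=y+c_3y^3+c_5y^5+\cdots,\qquad c_j\in\Z/2 .
\]
We claim that $\langle V_X^2\,\gamma^*\kappa,[X]\rangle=1$. Note that $\langle x^{n-j}y^j,[X]\rangle=P^{j-1}$ for $j\ge1$.

If $P$ is odd, then all weights in $\xi$ are odd, so $w(X)=(1+x)^{n+1}$. Hence $V_X$ is the same polynomial in $x$ as the Wu class of $\C P^n$. Our number is then the Kervaire invariant of $\gamma_0$ on $\C P^n$, which is $1$.

If $P$ is even, then exactly one $P_i$ is odd, so $w(X)=(1+x)^n$. Only the term $y$ of $\gamma^*\kappa$ contributes, and our number is the coefficient of $x^{n-1}$ in $V_X^2$. This is the square of the middle Wu class of $\C P^{n-1}$. It equals $1$ because $n-1$ is even.

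Kervaire invariants add under composition. So one of the normal maps $X\to Y$ and $X_\gamma\to Y$ has vanishing obstruction, and surgery turns it into a homotopy equivalence. By Lemma~\ref{lem:lift} the corresponding $S^1$-manifold is a homotopy sphere.

(2) In the topological category, the obstruction of \eqref{eq:normal} is cancelled by a connected sum with a Kervaire manifold or with $E_8$-manifolds. Now apply topological surgery, using \cite{KS} for $n\ge3$ and \cite{FQ} for $n=2$. The resulting homotopy sphere is homeomorphic to $S^{2n+1}$.
\end{proof}

\subsection{The signature equation}
For the rest of this section $n=2k\ge4$. We identify the even rational cohomology of $Y/D$ with $\Q[x]/(x^{n+1})$ by setting $y=Px$, so that $\langle x^n,[Y]\rangle=1/P$. Let $\ph=\ch(\,\cdot\otimes\C)$ be the Pontryagin character. Consider the lattices
\[
\Lambda'=\ph\widetilde{KO}(Y/D),\qquad \K=\ph(\ker J)\subset\Lambda',
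\]
where $\ker J$ is the image of $[Y/D,G/O]$ in $\widetilde{KO}(Y/D)$. The $L$-class of a bundle depends only on its Pontryagin character:
\begin{equation}\label{eq:logL}
\log L\Big(\sum_ja_jx^{2j}\Big)=\sum_j4^j(2^{2j-1}-1)\frac{B_{2j}}{2j}\,a_jx^{2j},
\end{equation}
where $B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers.

The stable tangent bundle of $X_\gamma$ differs from $\xi$ by the image of $\pm\gamma$. By the signature theorem and Proposition~\ref{prop:model}, the signatures of the manifolds $X_\gamma$ are exactly the values on $\K$ of the polynomial function
\[
S(\eta)=\sigma+\langle L(\xi)(L(\eta)-1),[Y]\rangle=\sigma+\Res\big[\Phi\cdot(L(\eta)-1)\big].
\]

\begin{lemma}\label{lem:local}
The data $\LL$ is realized smoothly on a homotopy sphere if and only if $S$ takes the value $1$ on $\K\otimes\Z_\ell$ for every prime $\ell$ dividing $|bP_{2n}|$. For each $\ell$, this condition is independent of the choice of the $v_j$.
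\end{lemma}

\begin{proof}
By Sections~\ref{sec:orbit} and~\ref{sec:model}, $\LL$ is realized if and only if $S$ takes the value $1$ on $\K$. Suppose we are given $\ell$-adic solutions for the primes dividing $|bP_{2n}|$, which include $2$. Approximating them simultaneously, we find $\eta\in\K$ with $S(\eta)\equiv1$ modulo $8|bP_{2n}|$. Connected sums with almost parallelizable closed manifolds change the signature of a normal map by arbitrary multiples of $8|bP_{2n}|$ \cite{KM}. So the value $1$ is attained.

Another choice of the $v_j$ gives another base point in the same set of normal maps. This translates the argument of $S$ by an element of $\K$.
\end{proof}

The solution of the Adams conjecture \cite{Ad,Q} identifies the $\ell$-primary part of the $J$-group with the cokernel of $\psi^r-1$. For our lattices this says
\begin{equation}\label{eq:adams}
\K\otimes\Z_\ell=(\psi^r-1)\Lambda'\otimes\Z_\ell,
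\end{equation}
where $r$ is as in the introduction and $\psi^r$ acts by $x\mapsto rx$.

To describe $\Lambda'$, let $\tau=Px^n$, and let $\Lambda$ be the lattice spanned by
\[
\eta_b=4\sinh(Px/2)\sinh(bx/2),\qquad 0<b\le n,\quad b\equiv P\ (\mathrm{mod}\ 2).
\]

\begin{lemma}\label{lem:lattice}
If $P$ is odd, then $\Lambda'=\Lambda$. If $P$ is even, then $\Lambda\subset\Lambda'\subset\Lambda+\Z\tau$. If $k$ is even, then $\tau\in\Lambda'$.
\end{lemma}

\begin{proof}
The trivialization of $E^P$ on $D$ gives a class $E^P-1\in K(Y,D)$. The realification of $E^{(b-P)/2}(E^P-1)$ has Pontryagin character $\eta_b$. Hence $\Lambda\subset\Lambda'$.

By Lemma~\ref{lem:Y}, the classes $(E^P-1)(E-1)^j$ with $0\le j<n$ form a basis of $K(Y,D)$. So every element of $\Lambda'$ has the form $2\sinh(Px/2)f$, where $f\in\Q[x]/(x^n)$ is odd and lies in the lattice spanned by the $e^{bx/2}$ with $b\equiv P \pmod 2$. Any $n$ consecutive such exponentials form a basis of this lattice.

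If $P$ is odd, use the basis $b=\pm1,\pm3,\dots,\pm(n-1)$. The odd elements are spanned by the $2\sinh(bx/2)$, so $\Lambda'\subset\Lambda$. If $P$ is even, the exponentials $e^{ax}$ with $|a|<k$ form a basis together with $x^{n-1}=e^{-(k-1)x}(e^x-1)^{n-1}$. The odd elements are spanned by the $2\sinh(ax)$ and $x^{n-1}$, so $\Lambda'\subset\Lambda+\Z\tau$.

For even $k$, complexification $\widetilde{KO}(S^{4k})\to\widetilde K(S^{4k})$ is onto. Pulling back by a map $Y/D\to S^{4k}$ of degree one shows that $\tau\in\Lambda'$.
\end{proof}

The first paragraph of this proof also gives
\begin{equation}\label{eq:H}
L\big((\psi^r-1)\eta_b\big)=H_{(b+P)/2}/H_{(b-P)/2}.
\end{equation}

We need a triangular basis of $\Lambda$. Let $\varepsilon=1$ if $P$ is odd and $\varepsilon=2$ if $P$ is even. Put
\[
\omega_a=4\sinh^2(ax),\qquad\omega=\omega_1,\qquad\vartheta=4\sinh(Px)\sinh(\varepsilon x).
\]
Both $\omega_a$ and $\vartheta$ lie in $\omega\Z[\omega]$. The quotients $\sinh(bx)/\sinh(\varepsilon x)$ are monic integer polynomials in $\omega$ of degrees $0,\dots,k-1$. Hence $\Lambda$ has a basis $\theta_1,\dots,\theta_k$ with $\theta_j(2x)=\vartheta\omega^{j-1}$. In particular $\theta_k=\varepsilon\tau$, so $\Lambda$ and $\Lambda'$ agree at odd primes. By \eqref{eq:logL},
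\begin{equation}\label{eq:Gj}
G_j:=L\big((\psi^r-1)\theta_j\big)=1+u_j\vartheta\omega^{j-1}+O(x^{2j+2}),
\end{equation}
where
\[
u_j=(2^{2j-1}-1)(r^{2j}-1)\frac{B_{2j}}{2j}.
\]

Finally, for a power series $f$ in $\omega$, let $\rho(f)=\Res[f\coth^{n+1}x]$. The substitution $s=\tanh x$ gives $\omega=4s^2/(1-s^2)$ and $dx=ds/(1-s^2)$. Therefore
\begin{equation}\label{eq:rho}
\rho(\omega^j)=4^j\binom kj .
\end{equation}

\subsection{The prime $2$}
Let $R=\Z_2[[\omega]]$. For odd $d$, the quotients $\cosh(dx)/\cosh x$ and $\sinh(dx)/\sinh x$ are integer polynomials in $\omega$. They are congruent modulo $2$ and have constant terms $1$ and $d$. Hence
\begin{equation}\label{eq:oddd}
d\coth(dx)/\coth x\in1+2\omega R .
\end{equation}

\begin{lemma}\label{lem:two}
The set of values of $S$ on $\K\otimes\Z_2$ is $\sigma+2^e\Z_2$.
\end{lemma}

\begin{proof}
We first show that, modulo $x^{n+1}$,
\begin{equation}\label{eq:Gamma}
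L\big((\psi^3-1)\Lambda\otimes\Z_2\big)=1+2\vartheta R .
\end{equation}
For $r=3$ we have $H_a=3(1+\omega_a)/(3+\omega_a)$. With $a=(b-P)/2$ and $a'=(b+P)/2$, this gives
\[
\frac{H_{a'}}{H_a}=1+\frac{2(\omega_{a'}-\omega_a)}{(1+\omega_a)(3+\omega_{a'})},\qquad
\omega_{a'}-\omega_a=4\sinh(Px)\sinh(bx)\in\vartheta R .
\]
So the left side of \eqref{eq:Gamma} is a subgroup of the right side. Since $\nu(3^{2j}-1)=\nu(j)+3$ and $\nu(B_{2j})=-1$, we have $\nu(u_j)=1$ for all $j$. Equality now follows from \eqref{eq:Gj}.

Next, $\Phi=U\coth(Px)\coth^nx$ with $U\in R^\times$. If $P$ is odd, this follows directly from \eqref{eq:oddd}. If $P$ is even, say $p_1$ is even, apply \eqref{eq:oddd} to the odd weights $P_1$, $v_j$, $v$. For $i>1$ apply it with $d=p_i$ and with $P_ix$ in place of $x$, which shows that $\coth(P_ix)/\coth(Px)$ is a unit.

A direct computation gives
\[
2\vartheta\coth(Px)\coth^nx=2\omega C\coth^{n+1}x,\qquad
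C=\begin{cases}\cosh(Px)/\cosh x&\text{if $P$ is odd},\\ 2+\omega_{P/2}&\text{if $P$ is even}.\end{cases}
\]
Thus the values of $S$ on $(\psi^3-1)\Lambda\otimes\Z_2$ form the coset $\sigma+I$, where $I=\rho(2\omega CR)$ is an ideal of $\Z_2$. By \eqref{eq:rho} and the identity $\binom kj=\frac kj\binom{k-1}{j-1}$,
\[
\rho(2\omega)=8k,\qquad\rho(2\omega^2)=16k(k-1),\qquad\rho(2\omega^j)\in128k\Z_2\quad(j\ge3).
\]

If $P$ is odd, then $C$ is a unit and $I=8k\Z_2$. Since $\Lambda'=\Lambda$, this proves the lemma in that case.

Let $P=2a$, so that $C=2+a^2\omega+\cdots$. For $f=f_0+f_1\omega+\cdots\in R$,
\[
\rho(2\omega Cf)\equiv16k\big(1+(k-1)a^2\big)f_0+32k(k-1)f_1\pmod{128k}.
\]
Hence $I=32k\Z_2$ if $a$ is odd and $k$ is even, and $I=16k\Z_2$ otherwise.

It remains to take $\tau$ into account. By \eqref{eq:logL}, adding $(\psi^3-1)\tau$ to $\eta$ adds $4^ku_k$ to $S(\eta)$, and $\nu(4^ku_k)=2k+1$. This number lies in $I$ unless $k=2$ and $a$ is odd. In that case $\tau\in\Lambda'$ by Lemma~\ref{lem:lattice}, and the ideal grows from $64\Z_2$ to $32\Z_2$. In every case we obtain $2^e\Z_2$.
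\end{proof}

\subsection{The odd primes}
The following lemma explains why dimension nine is special. Its proof uses recurrences of Seidel type for the Bernoulli numbers.

\begin{lemma}\label{lem:bern}
Let $\ell$ be an odd prime and $k\ge2$, with $(k,\ell)\ne(2,7)$. Then $u_1$ is an $\ell$-adic unit, and so is $u_j$ for some $j$ with $k/2<j\le k$.
\end{lemma}

\begin{proof}
Suppose that $\ell-1$ divides $2j$. Then $(r^{2j}-1)B_{2j}/2j$ is a unit by the von Staudt--Clausen theorem, and $2^{2j-1}-1\equiv-1/2\pmod\ell$. So $u_j$ is a unit. This covers $u_1$ when $\ell=3$, and $u_1=(r^2-1)/12$ is clearly a unit when $\ell>3$. It also gives the second assertion when $\ell\le2k+1$: take the largest multiple $j\le k$ of $(\ell-1)/2$.

Now let $\ell>2k+1$. For $1\le j\le k$ the numbers $\beta_j=(2-4^j)B_{2j}$ are $\ell$-integral, and $u_j$ is a unit if and only if $\beta_j$ is. Suppose that $\beta_j\equiv0\pmod\ell$ for all $j$ with $k/2<j\le k$.

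Let $\lambda$ be the linear functional on $\Q[T]$ defined by $\lambda(e^{Ts})=s/\sinh s$. Then $\lambda(T^{2j})=\beta_j$, and
\begin{equation}\label{eq:rec}
\lambda\big(g(T+1)-g(T-1)\big)=2g'(0)
\end{equation}
for every polynomial $g$, as one checks on $g=e^{Ts}$.

Take $g=T(T^2-1)^k$. The difference $g(T+1)-g(T-1)$ is an even integer polynomial of degree $2k$ divisible by $T^k$, and $2g'(0)=\pm2$. So \eqref{eq:rec} forces $k$ to be even and $\beta_{k/2}$ to be a unit.

Now take $g=T^3(T^2-1)^{k-1}$. The difference equals
\[
T^{k-1}\big[(T+1)^3(T+2)^{k-1}-(T-1)^3(T-2)^{k-1}\big].
\]
It is even of degree $2k$, and its lowest term is $2^{k-1}(k+5)T^k$. Since $g'(0)=0$, equation \eqref{eq:rec} shows that $\ell$ divides $k+5$. As $k$ is even and $\ell>2k+1$, this leaves only $(k,\ell)=(2,7)$.
\end{proof}

\begin{lemma}\label{lem:oddl}
Let $\ell$ be an odd prime not dividing $P$, with $(n,\ell)\ne(4,7)$. Then $S$ takes the value $1$ on $\K\otimes\Z_\ell$.
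\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} we may take the $v_j$ prime to $\ell$. Let $R=\Z_\ell[[\omega]]=\Z_\ell[[\tanh^2x]]$. For $a$ prime to $\ell$, the quotient $\tanh(ax)/\tanh x$ is a unit of $R$. Hence $\Phi=U\coth^{n+1}x$ with $U\in R^\times$, and every $H_a$ lies in $1+\omega R$. By \eqref{eq:adams} and \eqref{eq:H}, the classes $G=L(\eta)$ with $\eta\in\K\otimes\Z_\ell$ form a subgroup $\Gamma$ of $1+\omega R$ modulo $\omega^{k+1}$. As a function of $G$,
\[
S(G)=\sigma+\rho\big(U(G-1)\big)\in\Z_\ell .
\]

Choose $j$ as in Lemma~\ref{lem:bern}. Since $\vartheta/\omega$ is a unit, \eqref{eq:Gj} shows that $G_1-1$ is a unit times $\omega$, and $G_j-1$ is a unit times $\omega^j$. As $2j>k$, for $G\in\Gamma$ and $c\in\Z_\ell$ we have
\[
S(GG_j^c)=S(G)+c\,\rho\big(UG(G_j-1)\big).
\]
It suffices to find $G$ for which the coefficient of $c$ is a unit. The linear functional $f\mapsto\rho(Uf(G_j-1))$ on $R/(\omega^{k+1})$ takes a unit value at $f=\omega^{k-j}$, by \eqref{eq:rho}. The powers of $G_1$ span $R/(\omega^{k+1})$. So the functional takes a unit value at one of them.
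\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
We apply Lemma~\ref{lem:local}. By Lemma~\ref{lem:two}, the condition at $2$ is (A). At an odd prime $\ell$, the module $\K\otimes\Z_\ell$ is spanned by the elements $(\psi^r-1)\eta_b$. So by \eqref{eq:H} the condition at $\ell$ is the solvability of the equation in (B). By Lemma~\ref{lem:oddl}, it holds automatically unless $\ell\mid P$ or $(n,\ell)=(4,7)$.
\end{proof}

\section{Applications}\label{sec:app}

We first make condition (B) explicit in dimension nine, where $7$ is the only odd prime involved.

\begin{proposition}\label{prop:nine}
Let $n=4$ and let $\LL$ be admissible. If $7\nmid P$, then \textup{(B)} holds if and only if $P(1-\delta)$ is a square modulo $7$. If $7\mid p_i$, then \textup{(B)} holds if and only if $\sum_jq_{ij}^2\not\equiv0$ or $\sigma\equiv1$ modulo $7$.
\end{proposition}

\begin{proof}
Take $r=3$, so that $u_1=2/3$ and $u_2=-14/3$. The module $\Lambda\otimes\Z_7$ has basis $Px^2,Px^4$. By \eqref{eq:logL}, the classes $L(\eta)$ are therefore $\exp(a_1x^2+a_2x^4)$ with arbitrary $a_1\in P\Z_7$ and $a_2\in7P\Z_7$. Similarly $L(\xi)=\exp(b_1x^2+b_2x^4)$, with $b_1=\frac13\sum_an_aa^2$ and $b_2\in7\Z_7$. Thus
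\[
S=\delta+\frac{(a_1+b_1)^2/2+a_2+b_2}{P}=\sigma+\frac{a_1b_1+a_1^2/2+a_2}{P}.
\]
Since $a_2/P$ ranges over $7\Z_7$, it is enough to solve $S\equiv1\pmod7$.

If $7\nmid P$, the first expression gives the claim, because $\delta$ is $7$-integral and $2$ is a square modulo $7$. If $7\mid p_i$, the second gives $S\equiv\sigma+b_1(a_1/P)$. Here $3b_1\equiv\sum_jq_{ij}^2\pmod7$, because $v\equiv P_i \pmod 7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Since $|bP_{2n}|$ is even, $P$ is odd, and so are all weights in $\xi$. By \eqref{eq:na} and \eqref{eq:oddd}, we have $P\Phi=G\coth^{n+1}x$ with $G\in1+2\omega\Z_2[[\omega]]$. The values of $\rho$ listed in the proof of Lemma~\ref{lem:two} give
\[
\sigma\equiv\delta+1/P\pmod{2^{\nu(n)+2}}.
\]
So (A) is equivalent to $P(1-\delta)\equiv1\pmod{2^{\nu(n)+2}}$. When $\nu(n)=1$ it holds by \eqref{eq:8}. Condition (B) is empty for $n\ge6$, and for $n=4$ it is given by Proposition~\ref{prop:nine}.
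\end{proof}

\begin{remark}
Here are three admissible types for a single exceptional orbit in dimension nine. None of them occurs as the only exceptional orbit of a linear action.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\delta&P(1-\delta)&\bmod 16&\bmod 7&\text{smoothly realized}\\ \hline
(5;2,2,2,2)&36/25&-11/5&1&2&\text{yes}\\
(5;1,1,2,3)&-4/25&29/5&9&3&\text{no}\\
(11;2,3,4,6)&-6/11&17&1&3&\text{no}
\end{array}
\]
The last type is excluded only by the quadratic residue condition.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:235}]
The numbers $P_i$ are $15$, $10$ and $6$, and each is $1$ modulo $p_i$. So the data is admissible. By Theorems~\ref{thm:odd} and~\ref{thm:even}, it suffices to show that $\sigma\equiv9\pmod{16}$ when $n=2k$.

Take all $v_j=1$. Then $\Phi=\frac1{15}U_1U_2\coth(2x)\coth^nx$, where
\[
U_1=\frac{15\coth(15x)}{\coth x},\qquad U_2=\frac{\coth(10x)\coth(6x)}{\coth(30x)\coth(2x)}.
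\]
By \eqref{eq:oddd}, $U_1$ lies in $1+2\omega\Z_2[[\omega]]$, and its coefficient of $\omega$ is $56/3$. Applying \eqref{eq:oddd} with $2x$ in place of $x$ shows that $U_2\in1+2\omega_2\Z_2[[\omega]]$, where $\omega_2=\omega(4+\omega)$. Hence $U_1U_2=1+\sum_{j\ge1}a_j\omega^j$, with $8\mid a_1$ and all $a_j$ even. As in \eqref{eq:rho},
\[
\Res\big[\omega^j\coth(2x)\coth^nx\big]=2^{2j-1}\left(\binom kj+\binom{k-1}j\right).
\]
It follows that $\Res\Phi\equiv1/15\pmod{16}$.

The orbit of order $2$ contributes $0$ to $\delta$. Modulo $16$, the other two contribute
\[
\frac23\Big(-\frac13\Big)^k\equiv\frac23+8k
\]
and
\[
\frac25(-1)^k\Big[\Big(1+\frac2{\sqrt5}\Big)^k+\Big(1-\frac2{\sqrt5}\Big)^k\Big]\equiv\frac45+8k .
\]
Therefore $\sigma\equiv\frac1{15}+\frac23+\frac45=1+\frac8{15}\equiv9\pmod{16}$.
\end{proof}

Finally, the local data never determines the action.

\begin{corollary}
Let $n\ge3$. If $\LL$ is realized smoothly on a homotopy sphere, then it is realized by infinitely many inequivalent smooth actions on homotopy spheres.
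\end{corollary}

\begin{proof}
Choose $\gamma\in[Y/D,G/O]$ with vanishing surgery obstruction. Since $G/O\to BSO$ is a rational equivalence, there is a class $\gamma'$ whose underlying bundle has nonzero first Pontryagin class. If $n$ is odd, Sullivan's formula shows that $\gamma+N\gamma'$ has vanishing obstruction for every even $N$. If $n$ is even and $N$ is sufficiently divisible, the signature for $\gamma+N\gamma'$ is $1$ modulo $8|bP_{2n}|$. It can then be corrected as in Lemma~\ref{lem:local}, without changing the first Pontryagin class. The resulting actions are distinguished by the first Pontryagin classes of their orbit spaces, which lie in $H^4(Y)=\Z x^2$.
\end{proof}

\end{document}
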